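# Optimal stability of the Bakry–Émery theorem on $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtade and Fathi proved that a strongly log-concave measure with $k$ orthogonal $\varepsilon$-extremizers of the Poincaré inequality is within $W_1$-distance $18\sqrt2\,k^{3/2}\sqrt\varepsilon$ of a measure with a $k$-dimensional Gaussian factor. They left open whether a $W_2$ estimate holds for $k<n$, and whether the rate is optimal. We prove the bound $1.78\sqrt{k\varepsilon}$ in $W_2$. We then determine the optimal bound, up to universal constants, in both $W_1$ and $W_2$, for all $k\le n$ and $\varepsilon\le1$. For the version of the problem without convexity, we find the best constant, which is $\pi/2$.

## 1. Introduction and results

Call a probability measure $\mu=e^{-V}dx$, with $V:\mathbb R^n\to\mathbb R$, *strongly log-concave* if $V-|x|^2/2$ is convex. By the Bakry–Émery theorem [BGL], its Poincaré constant satisfies $C_P(\mu)\le1$:
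$$\operatorname{Var}_\mu f\le\int|\nabla f|^2d\mu .$$
Cheng and Zhou [CZ] showed that if $C_P(\mu)=1$, then $\mu$ splits off a Gaussian factor. Stability of this splitting has been studied under the following hypothesis.

**Hypothesis $(H_{k,\varepsilon})$.** The measure $\mu$ is strongly log-concave, $1\le k\le n$, and there are $u_1,\dots,u_k\in H^1(\mu)$ such that
$$\int u_i\,d\mu=0,\quad \int u_i^2\,d\mu=1,\quad \int|\nabla u_i|^2d\mu\le1+\varepsilon,\quad \int\nabla u_i\cdot\nabla u_j\,d\mu=0\ \ (i\ne j).$$

Let $\gamma_k$ be the standard Gaussian measure on $\mathbb R^k$. For a subspace $E\subset\mathbb R^n$, let $\Pi_E$ be the orthogonal projection onto $E$, and let $\gamma_{p,E}$ be the standard Gaussian measure on $E$ with barycenter $p$. Put
$$\mu^E=\gamma_{p,E}\otimes\bar\mu,\qquad \delta_E(\mu)=\dim E-\operatorname{Tr}(\Pi_E\operatorname{Cov}\mu),$$
where $p=\Pi_E\int x\,d\mu$ and $\bar\mu$ is the marginal of $\mu$ on $E^\perp$. The letters $c,C$ denote positive universal constants, and $\asymp$ denotes equality up to such constants.

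### Previous results

Under $(H_{k,\varepsilon})$, De Philippis and Figalli [DPF] proved that $\mu$ splits off a $k$-dimensional Gaussian factor up to a $W_1$ error $C(n,\theta)|\log\varepsilon|^{-1/4+\theta}$. Courtade and Fathi [CF, Theorem 1.2] improved this to
$$W_1(\mu,\mu^E)\le18\sqrt2\,k^{3/2}\sqrt\varepsilon \tag{1.1}$$
for some $E$ of dimension $k$. For $k=n$, they observed that [LNP, CFP] give a $W_2$ bound of order $\sqrt\varepsilon$. They left open the existence of a $W_2$ bound for $k<n$. They also left open the optimal rate, noting that it could be $\varepsilon$.

Later work treats $\mathrm{RCD}(1,\infty)$ spaces. Bertrand and Fathi [BF] showed that the law of a first eigenfunction is within $O(\sqrt\varepsilon)$ of the Gaussian in $W_1$. Fathi, Gentil and Serres [FGS] improved this to $O(\varepsilon\log(1/\varepsilon))$. Fathi and Violo [FV] obtained sharp exponents for the laws of almost extremal functions. These estimates concern the law of the function, and do not control its dependence on the remaining variables. To my knowledge, (1.1) is the best previous splitting estimate.

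### New results

**Theorem A.** Under $(H_{k,\varepsilon})$, there is a $k$-dimensional subspace $E$ such that
$$W_2(\mu,\mu^E)\le1.78\sqrt{\frac{k\varepsilon}{1+\varepsilon}}.$$

For optimality we allow every possible splitting. Let $\mathcal S_k$ be the set of all measures $\gamma_{p,E}\otimes\nu$, where $\dim E=k$, $p\in E$, and $\nu$ is any probability measure on $E^\perp$. Define
$$\omega_q(n,k,\varepsilon)=\sup_{\mu\text{ satisfying }(H_{k,\varepsilon})}\ \inf_{\rho\in\mathcal S_k}W_q(\mu,\rho).$$

**Theorem B.** For all $1\le k\le n$ and $0<\varepsilon\le1$, the following values are correct up to universal constant factors.

| Range | $\omega_1(n,k,\varepsilon)$ | $\omega_2(n,k,\varepsilon)$ |
|---|---|---|
| $k<n$ | $\sqrt{k\varepsilon}$ | $\sqrt{k\varepsilon}$ |
| $k=n$, $\ n\varepsilon\ge1$ | $\sqrt{n\varepsilon}$ | $\sqrt{n\varepsilon}$ |
| $k=n$, $\ n\varepsilon\le1$ | $n\varepsilon$ | $\sqrt{n\varepsilon}\,\big/\log\frac{e}{n\varepsilon}$ |

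All the upper bounds hold with $\rho$ of the form $\mu^E$.

Thus the linear rate is true in $W_1$ when $k=n$, and false whenever $k<n$.

The last theorem needs no convexity.

**Theorem C.** Let $\mu$ be any probability measure on $\mathbb R^n$ with $C_P(\mu)\le1$. For every subspace $E$,
$$W_2(\mu,\mu^E)\le\frac\pi2\sqrt{\delta_E(\mu)}.$$
No smaller constant is valid in all dimensions, even if $W_2$ is replaced by $W_1$.

If $\operatorname{Var}_\mu(x\cdot e_i)\ge(1+\varepsilon)^{-1}$ for an orthonormal basis $e_1,\dots,e_k$ of $E$, this gives $W_2\le\frac\pi2\sqrt{k\varepsilon}$. The previous bound was $W_1\le k\sqrt{\pi\varepsilon}$ [CF, Theorem 1.5]. We do not claim that the numerical constant in Theorem A is optimal.

## 2. A transport estimate

We use the following standard fact [AGS, Theorem 8.3.1]. Let $(\rho_t)_{0\le t\le T}$ be a weakly continuous curve of probability measures with finite second moments. Suppose that a Borel vector field $v$ satisfies $\frac d{dt}\int f\,d\rho_t=\int\nabla f\cdot v_t\,d\rho_t$, in the sense of distributions in $t$, for every $f\in C_c^\infty$. Then
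$$W_2(\rho_0,\rho_T)\le\int_0^T\|v_t\|_{L^2(\rho_t)}\,dt. \tag{2.1}$$

Assume that $C_P(\mu)\le1$; in particular, $\mu$ has a finite second moment. Let $\mathcal A$ be the space of Lipschitz $C^1$ functions. Let $\mathcal G$ be the closure of $\{\nabla h:h\in\mathcal A\}$ in $L^2(\mu;\mathbb R^n)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. We identify $\mathbb R^n$ with the constant fields in $\mathcal G$. By the Poincaré inequality, the formula
$$\langle K\nabla g,\nabla h\rangle=\int\nabla g\cdot\nabla h\,d\mu-\operatorname{Cov}_\mu(g,h) \tag{2.2}$$
defines a self-adjoint operator $K$ on $\mathcal G$, with $0\le K\le I$.

**Proposition 1.** Let $e_1,\dots,e_k$ be an orthonormal basis of $E$, and put
$$a^2=\sum_i\|\Pi_EKe_i\|^2,\qquad b^2=\sum_i\|\Pi_{E^\perp}Ke_i\|^2 .$$
Then
$$W_2(\mu,\mu^E)\le\int_0^{\pi/2}\sqrt{a^2\cos^2\theta+b^2}\,d\theta\le\frac\pi2\sqrt{\frac{a^2}2+b^2}.$$

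The fields $(I-K)e_i$ are rows of the Stein kernel constructed in [CFP]. For $E=\mathbb R^n$, the first inequality is [LNP, Proposition 3.1]. Stein's method gives $W_1$ bounds for proper subspaces in [CF, Tu]. We use the Maurey–Pisier rotation [Pi] in the variables of $E$ only, and allow the velocity field to move all the variables.

*Proof.* Assume that $\mu$ is centered and $E=\mathbb R^k\times\{0\}$, with its standard basis. Let $Z=(X,Y)\sim\mu$ and $G\sim\gamma_k$ be independent, and set
$$Z_\theta=(X\cos\theta+G\sin\theta,\ Y).$$
The laws $\rho_\theta$ of $Z_\theta$ join $\rho_0=\mu$ to $\rho_{\pi/2}=\mu^E$.

Fix $\theta$ and $f\in C_c^\infty(\mathbb R^n)$. By Gaussian integration by parts,
$$h_i(x,y):=\mathbb E\big[G_if(x\cos\theta+G\sin\theta,y)\big]=\sin\theta\;\mathbb E\,\partial_if(x\cos\theta+G\sin\theta,y).$$
Put $D_\theta=\cos\theta\,\Pi_E+\Pi_{E^\perp}$. Differentiating the first expression gives
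$$\nabla h_i(x,y)=\mathbb E\big[G_i\,D_\theta\nabla f(x\cos\theta+G\sin\theta,y)\big].$$
These identities and (2.2) yield
$$
\begin{aligned}
\frac d{d\theta}\mathbb Ef(Z_\theta)
&=\sum_{i\le k}\mathbb E\big[(G_i\cos\theta-X_i\sin\theta)\,\partial_if(Z_\theta)\big]\\
&=\sum_{i\le k}\int(\partial_ih_i-x_ih_i)\,d\mu
=\sum_{i\le k}\langle Ke_i,\nabla h_i\rangle
=\mathbb E\big[\nabla f(Z_\theta)\cdot\Xi_\theta\big],
\end{aligned}
$$
where $\Xi_\theta=\sum_iG_i\,D_\theta(Ke_i)(Z)$. Since $G$ is independent of $Z$,
$$\mathbb E|\Xi_\theta|^2=\sum_i\|D_\theta Ke_i\|^2=a^2\cos^2\theta+b^2.$$

Apply (2.1) with $v_\theta(z)=\mathbb E[\Xi_\theta\mid Z_\theta=z]$. A jointly Borel version is obtained by taking $\theta$ uniform and conditioning on $(\theta,Z_\theta)$. Conditional expectation contracts $L^2$, so the first inequality follows. The second is Cauchy–Schwarz. ∎

**Proof of the inequality in Theorem C.** Since $K^2\le K$,
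$$a^2+b^2=\sum_i\|Ke_i\|^2\le\sum_i\langle Ke_i,e_i\rangle=\delta_E(\mu).$$
Now apply Proposition 1. ∎

When $E=\mathbb R^n$ we have $b=0$, and we recover the bound of [LNP, CFP]:
$$W_2^2(\mu,\mu^{\mathbb R^n})\le\delta_{\mathbb R^n}(\mu). \tag{2.3}$$

## 3. Proof of Theorem A

Let $\mu$ be strongly log-concave. Since $V$ is continuous, $C_c^\infty$ is dense in $H^1(\mu)$ by truncation and mollification. Hence (2.2) extends to $H^1(\mu)$. Let $P\xi=\int\xi\,d\mu$ be the orthogonal projection of $\mathcal G$ onto the constant fields, and put $A=I-K$.

**Lemma 2.** We have $A^{1/2}PA^{1/2}\ge I-2K$.

*Proof.* We first show that, for $h\in\mathcal A$,
$$\operatorname{Var}_\mu h\le\frac12\int|\nabla h|^2d\mu+\frac12\Big|\int\nabla h\,d\mu\Big|^2. \tag{3.1}$$
The argument is that of Cordero-Erausquin, Fradelizi and Maurey [CFM]; see [Kl, Pu] for related uses.

Suppose that $V$ is smooth, and let $\mathcal L=\Delta-\nabla V\cdot\nabla$. For $g\in C_c^\infty$, Bochner's formula and the Poincaré inequality for each $\partial_ig$ give
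$$\int(\mathcal Lg)^2d\mu\ge\int\big(\|\nabla^2g\|_{HS}^2+|\nabla g|^2\big)d\mu\ge\langle(2I-P)\nabla g,\nabla g\rangle .$$
Put $B=(2I-P)^{-1}=\frac12(I+P)$. Then
$$-2\int h\,\mathcal Lg\,d\mu-\int(\mathcal Lg)^2d\mu\le2\langle\nabla h,\nabla g\rangle-\langle B^{-1}\nabla g,\nabla g\rangle\le\langle B\nabla h,\nabla h\rangle .$$

The space $\mathcal L(C_c^\infty)$ is dense among the mean-zero functions of $L^2(\mu)$. Indeed, a function $f$ orthogonal to it is smooth and satisfies $\mathcal Lf=0$. Therefore $\int|\nabla(\chi f)|^2d\mu=\int f^2|\nabla\chi|^2d\mu$ for all cutoffs $\chi$, which forces $f$ to be constant. Taking the supremum over $g$ now gives (3.1).

For general $V$, let $Z\sim\mu$ and $G\sim\gamma_n$ be independent. The law of $\sqrt{1-r}\,Z+\sqrt r\,G$ has a smooth positive density, and is strongly log-concave by Prékopa's theorem. Apply (3.1) to it and let $r\to0$.

Inequality (3.1) says that $A\le B$, or equivalently $\|A^{1/2}B^{-1/2}\|\le1$. The adjoint has the same norm, so $A^{1/2}(2I-P)A^{1/2}\le I$. Thus $A^{1/2}PA^{1/2}\ge2A-I=I-2K$. ∎

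For a bounded self-adjoint operator $T$ on $\mathcal G$, define the min–max values
$$\lambda_j(T)=\inf_{\dim F=j}\ \max_{\xi\in F,\ \|\xi\|=1}\langle T\xi,\xi\rangle .$$
They are monotone in $T$. By the spectral theorem, $\lambda_j(\psi(K))=\psi(\lambda_j(K))$ for continuous increasing $\psi$ on $[0,1]$.

Put $d_j=\lambda_j(K)$. Under $(H_{k,\varepsilon})$, the fields $\xi_i=\nabla u_i/\|\nabla u_i\|$ are orthonormal. Each $d_j$, $j\le k$, is at most the $j$-th eigenvalue of the compression of $K$ to their span. Consequently
$$\sum_{j\le k}d_j\le\sum_{i\le k}\langle K\xi_i,\xi_i\rangle=\sum_{i\le k}\big(1-\|\nabla u_i\|^{-2}\big)\le\frac{k\varepsilon}{1+\varepsilon}. \tag{3.2}$$

**Choice of the subspace.** Let $0\le s_1\le\dots\le s_n\le1$ be the eigenvalues of $PK^2P$ on $\mathbb R^n$, with orthonormal eigenvectors $e_1,\dots,e_n$. Take $E=\operatorname{Span}(e_1,\dots,e_k)$.

Put $R=(I-K^2)^{1/2}$. Multiplying the inequality of Lemma 2 on both sides by $(I+K)^{1/2}$ gives
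$$I-RPR\le K+2K^2 .$$
The operator $RPR=(RP)(RP)^*$ has the same nonzero eigenvalues, with multiplicity, as $(RP)^*(RP)=P-PK^2P$. Hence $\lambda_j(I-RPR)=s_j$ for $j\le n$, and
$$s_j\le\min(1,\ d_j+2d_j^2).$$

**Conclusion.** In Proposition 1 we have $a^2+b^2=\sum_{j\le k}s_j$. Also
$$\|\Pi_EKe_j\|\ge\langle Ke_j,e_j\rangle\ge\langle K^2e_j,e_j\rangle=s_j .$$
Therefore
$$\frac{a^2}2+b^2\le\sum_{j\le k}\Big(s_j-\frac{s_j^2}2\Big).$$
The function $s-s^2/2$ increases on $[0,1]$. If $d_j\le\frac12$, then $d_j+2d_j^2\le1$, so
$$s_j-\frac{s_j^2}2\le d_j\Big(1+\frac32d_j-2d_j^2\Big)\le\frac{41}{32}\,d_j .$$
If $d_j\ge\frac12$, then $s_j-s_j^2/2\le\frac12\le d_j$. Proposition 1 and (3.2) prove Theorem A, since $\frac\pi2\sqrt{41/32}<1.78$. ∎

We record one more consequence for $k=n$. By Lemma 2,
$$\operatorname{Tr}\operatorname{Cov}\mu=\operatorname{Tr}(PAP)=\operatorname{Tr}(A^{1/2}PA^{1/2})\ge\sum_{i\le n}\langle(I-2K)\xi_i,\xi_i\rangle .$$
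Thus $(H_{n,\varepsilon})$ implies
$$\delta_{\mathbb R^n}(\mu)\le2n\varepsilon. \tag{3.3}$$

## 4. Faster rates when $k=n$

**Proposition 3.** There is a universal $\delta_0>0$ with the following property. If $\mu$ is strongly log-concave, $0<\delta\le\delta_0$ and $\delta_{\mathbb R^n}(\mu)\le\delta$, then
$$W_1(\mu,\mu^{\mathbb R^n})\le C\delta,\qquad W_2(\mu,\mu^{\mathbb R^n})\le\frac{C\sqrt\delta}{\log(1/\delta)} .$$

*Proof.* Write $\gamma=\gamma_n$ and $L=\log(1/\delta)$. Translate $\mu$ so that $V$ attains its minimum at $0$, and let $p$ be the barycenter of $\mu$. Since $|p|\le W_1(\mu,\gamma)$,
$$W_1(\mu,\mu^{\mathbb R^n})\le2W_1(\mu,\gamma).$$
Also $W_2^2(\mu,\gamma)=W_2^2(\mu,\mu^{\mathbb R^n})+|p|^2$. It therefore suffices to compare $\mu$ with $\gamma$.

The function $U=V-V(0)-|x|^2/2$ is convex and nonnegative, and $U(0)=0$. Put
$$f=e^{-U},\qquad z_0=\int f\,d\gamma\le1,\qquad h=f/z_0-1,$$
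so that $\mu=(1+h)\gamma$. Integration by parts gives
$$\int x\cdot\nabla U\,d\mu=n-\int|x|^2d\mu\le\delta-|p|^2 .$$
Convexity gives $x\cdot\nabla U\ge U\ge0$, so $|p|^2\le\delta$. Using (2.3), we obtain
$$\int U\,d\mu\le\int x\cdot\nabla U\,d\mu\le\delta,\qquad W_2^2(\mu,\gamma)\le2\delta. \tag{4.1}$$

**Step 1: $U$ is small on a large ball.** Let $M(r)=\max_{|z|\le r}U(z)$. A supporting hyperplane at a maximizer shows that $U\ge M(r)$ on some half-space $\{x\cdot\theta\ge r\}$, with $|\theta|=1$. Applying Chebyshev's inequality to an optimal coupling of $\mu$ and $\gamma$, we see that this half-space has $\mu$-measure at least $\gamma_1([r+1,\infty))-2\delta$. Thus
$$M(r)\big(\gamma_1([r+1,\infty))-2\delta\big)\le\delta .$$
For $r_0=\frac12\sqrt L$ we have $\gamma_1([r_0+1,\infty))=\delta^{1/8+o(1)}$ as $\delta\to0$. So, for $\delta_0$ small,
$$M(1)\le C\delta,\qquad M(r_0)\le\eta:=\delta^{3/4}.$$
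Maximizing the inequality $U(z)\ge U(x)+\nabla U(x)\cdot(z-x)$ over $|z|\le r$ gives, almost everywhere,
$$r|\nabla U(x)|\le x\cdot\nabla U(x)+M(r)-U(x). \tag{4.2}$$

**Step 2: the $W_1$ and $L^1$ bounds.** By (4.1), and (4.2) with $r=1$,
$$\int|\nabla h|\,d\gamma=\int|\nabla U|\,d\mu\le C\delta .$$
For the Ornstein–Uhlenbeck semigroup $T_t$ and $\varphi\in C_c^\infty$, we have
$$\int\varphi h\,d\gamma=\int_0^\infty\!\!\int\nabla T_t\varphi\cdot\nabla h\,d\gamma\,dt .$$
Mehler's formula bounds $|\nabla T_t\varphi|$ both by $e^{-t}\|\nabla\varphi\|_\infty$ and by $e^{-t}(1-e^{-2t})^{-1/2}\|\varphi\|_\infty$. By duality,
$$W_1(\mu,\gamma)\le C\delta,\qquad\|h\|_{L^1(\gamma)}\le C\delta .$$
This proves the first assertion. It also gives $z_0\ge\int f\,d\mu-\|h\|_{L^1(\gamma)}\ge1-C\delta\ge\frac12$. In particular $|h|\le1$.

**Step 3: an $L^2$ bound with a logarithmic gain.** Let $g=(e^{-\eta}-f)_+$. It takes values in $[0,1]$ and vanishes outside $\{U>\eta\}$. This set satisfies
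$$\gamma(U>\eta)\le\delta/\eta+\|h\|_{L^1(\gamma)}\le2\delta^{1/4}.$$
On this set, (4.2) gives $r_0|\nabla U|\le x\cdot\nabla U$. Hence $\int|\nabla g|\,d\gamma\le\delta/r_0$.

By the Gaussian isoperimetric inequality [BGL], a set of Gaussian measure $v\le\frac12$ has Gaussian perimeter at least $cv\sqrt{\log(1/v)}$. Apply this to the sets $\{g>t\}$, $t>0$. The coarea formula gives $\int|\nabla g|\,d\gamma\ge c\sqrt L\int g\,d\gamma$, so $\int g\,d\gamma\le C\delta/L$. Since $0\le1-f\le\eta+g$,
$$\|h\|_{L^2(\gamma)}^2=\frac{\operatorname{Var}_\gamma f}{z_0^2}\le4\int(1-f)^2d\gamma\le8\eta^2+8\int g\,d\gamma\le\frac{C\delta}L .$$

**Step 4: the $W_2$ bound.** We combine the argument of Talagrand's $L^1$–$L^2$ inequality [Ta] with the comparison between $W_2$ and $H^{-1}$ [Pe].

Let $h=\sum_{j\ge1}h_j$ be the Hermite decomposition by degree. Nelson's hypercontractivity inequality [BGL] and $|h|\le1$ give
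$$\sum_j3^{-j}\|h_j\|_2^2\le\|h\|_{4/3}^2\le\|h\|_1^{3/2}\le C\delta^{3/2}.$$
Put $\psi=\sum_jh_j/j$. Splitting the sum at $j=L/4$, and using $3^{L/4}\le\delta^{-1/3}$, we get
$$\int|\nabla\psi|^2d\gamma=\sum_j\frac{\|h_j\|_2^2}j\le C\,3^{L/4}\delta^{3/2}+\frac4L\|h\|_2^2\le\frac{C\delta}{L^2}.$$
We have $\int h\varphi\,d\gamma=\int\nabla\psi\cdot\nabla\varphi\,d\gamma$ for test functions $\varphi$. So the curve $(1+th)\gamma$, $0\le t\le1$, has velocity field $\nabla\psi/(1+th)$. As $1+th\ge1-t$, (2.1) gives
$$W_2(\mu,\gamma)\le2\|\nabla\psi\|_{L^2(\gamma)}\le C\sqrt\delta/L. \qquad∎$$

All the upper bounds in Theorem B now follow. Use (3.3) and Proposition 3 if $k=n$ and $2n\varepsilon\le\delta_0$, and use Theorem A otherwise.

## 5. The lower bounds in Theorem B

All the examples below have $C^2$ potentials with $\operatorname{Hess}V\ge I$.

**Lemma 4.** Let $\mu$ be strongly log-concave and $0<\varepsilon\le1$. If $\delta_E(\mu)\le k\varepsilon/2$ for some $E$ of dimension $k$, then $(H_{k,\varepsilon})$ holds.

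*Proof.* A real symmetric matrix has constant diagonal in some orthonormal basis. So $E$ has an orthonormal basis $(e_i)$ with
$$\operatorname{Var}_\mu(x\cdot e_i)=1-\delta_E(\mu)/k\ge1-\varepsilon/2\ge(1+\varepsilon)^{-1}.$$
Take $u_i$ to be $x\cdot e_i$, centered and normalized. ∎

### 5.1. The square root is necessary when $k<n$

Let $m=\min(k,n-k)\ge1$. On $\mathbb R^k\times\mathbb R^{n-k}$, let $\mu_t$ be the probability measure proportional to $e^{-V_t}$, where
$$V_t(x,y)=\frac{|x|^2}2+|y|^2+\sum_{j\le m}\Big(\frac{t^2x_j^2}2+\sin(tx_j)\cos y_j\Big).$$
Put $E_0=\mathbb R^k\times\{0\}$. The interaction has size $t$, but it lowers the variance of $x_j$ only by $O(t^2)$.

**Proposition 5.** There is a universal $t_0\in(0,\frac12]$ such that, for $0<t\le t_0$, the measure $\mu_t$ is strongly log-concave, $\delta_{E_0}(\mu_t)\le2mt^2$, and
$$\inf_{\rho\in\mathcal S_k}W_1(\mu_t,\rho)\ge ct\sqrt m .$$

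*Proof.* The Hessian of $(s,y)\mapsto\sin s\cos y$ has eigenvalues $-\sin(s\pm y)$. Hence $(s^2+y^2)/2+\sin s\cos y$ is convex, and $\operatorname{Hess}V_t\ge I$.

For $j\le m$, integration by parts and Cauchy–Schwarz give
$$1\le\operatorname{Var}(x_j)\int(\partial_{x_j}V_t)^2d\mu_t=\operatorname{Var}(x_j)\int\partial_{x_j}^2V_t\,d\mu_t\le(1+2t^2)\operatorname{Var}(x_j).$$
The other $x_j$ have variance $1$. So $\delta_{E_0}(\mu_t)\le2mt^2$.

**The characteristic function.** Since $\mathcal S_k$ is translation invariant, we may replace $\mu_t$ by its centered translate $\mu$. Let $\phi_t(\zeta)$, $\zeta\in\mathbb R^2$, be the characteristic function of $(x_1,y_1)$ under $\mu$. It is jointly smooth in $(t,\zeta)$. For $t$ small and $|\zeta|\le2$, we can therefore write
$$\phi_t(\zeta)=\exp\big(-\zeta_1^2/2-\zeta_2^2/4+r_t(\zeta)\big),$$
with $r$ smooth and $r_0=0$. We have $r_t(0)=0$, and $\nabla r_t(0)=0$ by centering. Hence $|\nabla r_t(\zeta)|\le Ct|\zeta|$.

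At $t=0$, the $t$-derivative of the uncentered planar log-density is $-x_1\cos y_1$. The derivative of the mean of $x_1$ is therefore $-e^{-1/4}$. A Gaussian integration gives
$$\partial_tr_t(\zeta)\big|_{t=0}=-i\,e^{-1/4}\zeta_1\big(\cosh(\zeta_2/2)-1\big).$$
Together with the symmetry $y_1\mapsto-y_1$, this shows that, for small $t$,
$$|\operatorname{Im}\phi_t(1,1)|\ge ct,\qquad\operatorname{Im}r_t(0,1)=0. \tag{5.1}$$

For $\xi=(\xi',\xi'')\in\mathbb R^k\times\mathbb R^{n-k}$ with $|\xi|\le2$, the product structure gives
$$\hat\mu(\xi)=\exp\big(-|\xi|^2/2+|\xi''|^2/4+\mathbf r(\xi)\big),\qquad\mathbf r(\xi)=\sum_{j\le m}r_t(\xi_j',\xi_j''). \tag{5.2}$$
Here $\mathbf r(0)=0$ and $|\nabla\mathbf r(\xi)|\le Ct|\xi|$, with $C$ independent of $m$.

Let $\rho=\gamma_{p,E}\otimes\nu\in\mathcal S_k$ have finite distance $w=W_1(\mu,\rho)$. Centering $\rho$ at most doubles $w$, so assume that $\rho$ is centered. We may also assume $w\le t\sqrt m$. With $Q=\Pi_{E^\perp}$,
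$$\hat\rho(\xi)=e^{-|\Pi_E\xi|^2/2}\,\hat\rho(Q\xi). \tag{5.3}$$

Suppose that vectors $\eta_1,\dots,\eta_m$ satisfy $|\sum_j\beta_j\eta_j|\le\sqrt2\,|\beta|$ for all $\beta\in\mathbb R^m$. Then $z\mapsto\sum_j\cos(\eta_j\cdot z+\alpha_j)$ is $\sqrt{2m}$-Lipschitz for any phases $\alpha_j$. Optimizing the phases gives
$$\sum_{j\le m}|\hat\mu(\eta_j)-\hat\rho(\eta_j)|\le\sqrt{2m}\,w. \tag{5.4}$$

**The subspace $E$ is close to $E_0$.** Since $\dim(E\cap E_0)\ge k-m$, there is an orthonormal basis $v_1,\dots,v_k$ of $E$ with $v_j''=0$ for $j>m$. By (5.2) and (5.3),
$$|\hat\mu(v_j)-\hat\rho(v_j)|\ge|\hat\mu(v_j)|-e^{-1/2}\ge e^{-1/2}\big(|v_j''|^2/4-Ct\big).$$
Using (5.4) and $w\le t\sqrt m$, we obtain
$$\|\Pi_E-\Pi_{E_0}\|_{HS}^2=2\sum_{j\le m}|v_j''|^2\le Cmt. \tag{5.5}$$

**The interaction cannot be removed.** Let $e_j,f_j$ be the coordinate vectors of $x_j,y_j$, and put $\xi_j=e_j+f_j$ for $j\le m$. Since $Q\xi_j-f_j=(\Pi_{E_0}-\Pi_E)\xi_j$, (5.5) and Cauchy–Schwarz give
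$$\sum_j|Q\xi_j-f_j|\le Cm\sqrt t .$$
We have $|\hat\mu|\le1$, and $\operatorname{Im}\mathbf r(f_j)=0$ by (5.1). Therefore
$$\sum_j|\operatorname{Im}\hat\mu(Q\xi_j)|\le\sum_j|\operatorname{Im}\mathbf r(Q\xi_j)|\le Ct\sum_j|Q\xi_j-f_j|\le Cmt^{3/2}.$$
By (5.3), $|\operatorname{Im}\hat\rho(\xi_j)|\le|\operatorname{Im}\hat\rho(Q\xi_j)|$. Apply (5.4) to both families $(\xi_j)$ and $(Q\xi_j)$, and use (5.1):
$$cmt\le\sum_j|\operatorname{Im}\hat\mu(\xi_j)|\le Cmt^{3/2}+2\sqrt{2m}\,w .$$
For $t_0$ small, this gives $w\ge ct\sqrt m$. ∎

If $k\varepsilon\le m$, take $t=t_0\sqrt{k\varepsilon/m}$. Lemma 4 then gives $\omega_1\ge c\sqrt{k\varepsilon}$. In particular, this covers all $k<n$ with $k\varepsilon\le1$.

When $n\ge2k$, it covers every $\varepsilon\le1$, and the $u_i$ can be taken to be the standardized coordinates $x_i$. In that case the order $\sqrt{k\varepsilon}$ remains optimal even if the $u_i$ are required to be independent.

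### 5.2. The range $k\varepsilon\ge1$

Here $k\le n$ is arbitrary. Let $j=\lfloor k\varepsilon\rfloor$ and $\mu=\gamma_{k-j}\otimes N(0,\frac12I_{n-k+j})$. Lemma 4 applies to the span of the first $k$ coordinates.

Every $k$-dimensional subspace $E$ contains a $j$-dimensional subspace $F$ of $\{0\}\times\mathbb R^{n-k+j}$. The projection of $\mu$ onto $F$ is $N(0,\frac12I_j)$, while that of $\gamma_{p,E}\otimes\nu$ is $N(p',I_j)$ for some $p'$. For $G\sim\gamma_j$, symmetry gives $\mathbb E|p'+G|\ge\mathbb E|G|$. Testing with $|\Pi_Fz|$ yields
$$\omega_1\ge(1-2^{-1/2})\,\mathbb E|G|\ge c\sqrt{k\varepsilon}.$$
Since $\omega_2\ge\omega_1$, the first two rows of Theorem B are proved.

### 5.3. The range $k=n$, $n\varepsilon\le1$

Take $\mu=N(0,1-n\varepsilon/2)\otimes\gamma_{n-1}$. Lemma 4 applies, and the test function $|x_1|$ gives $\omega_1\ge cn\varepsilon$. This also gives the required lower bound on $\omega_2$ when $n\varepsilon\ge\frac12$.

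Suppose that $n\varepsilon<\frac12$. Let $\varphi$ be the standard Gaussian density on $\mathbb R$, and choose $R\ge2$ with $3R\varphi(R)=n\varepsilon/2$. Then $R^2\asymp\log\frac e{n\varepsilon}$. For $l>0$, put
$$U_l(x)=l(|x|-R)_+^3,\qquad\nu_l=z_l^{-1}e^{-U_l}\gamma_1 ,$$
where $z_l$ is the normalizing constant. We have $z_l\ge\gamma_1([-2,2])>\frac23$. Since $x\varphi(x)$ decreases on $[R,\infty)$,
$$1-\operatorname{Var}\nu_l=\int xU_l'\,d\nu_l\le\frac{2R\varphi(R)}{z_l}\int_R^\infty U_l'e^{-U_l}dx\le\frac{n\varepsilon}2 .$$
So $\nu_l\otimes\gamma_{n-1}$ satisfies $(H_{n,\varepsilon})$. It is centered, so its $W_2$-distance to $\mathcal S_n$ is $W_2(\nu_l,\gamma_1)$.

The function $q=(|x|-R)_+$ is $1$-Lipschitz. Hence $W_2(\nu_l,\gamma_1)\ge\|q\|_{L^2(\gamma_1)}-\|q\|_{L^2(\nu_l)}$, and the last term tends to $0$ as $l\to\infty$. Integrating over $[R+1/R,\,R+2/R]$, we conclude that
$$\omega_2^2\ge\int q^2d\gamma_1\ge\frac{c\,\varphi(R)}{R^3}\ge\frac{c\,n\varepsilon}{\log^2\frac e{n\varepsilon}} .$$
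This completes the proof of Theorem B. ∎

## 6. Optimality of $\pi/2$

We construct a pair $(X,Y)$ in which the conditional laws of $Y$ reproduce the geodesic distance between directions of $X$. The constant $\pi/2$ then appears as the mean angle between independent directions. The use of a long product of rotations is inspired by Zolotov's almost isometric embeddings of finite subsets of spheres into Wasserstein spaces [Z].

Fix $k,N\ge3$. Give $(\mathbb R^{k\times k})^N$ the Hilbert–Schmidt norm, and set
$$\mathcal M=\big\{y=\sqrt{N/2}\,(g_1,\dots,g_N):g_j\in SO(k)\big\},\qquad\Theta(y)=g_1\cdots g_Ne_1\in S^{k-1}.$$
Every point of $\mathcal M$ has norm $M=N\sqrt{k/2}$. Write $\angle$ for geodesic distance on the sphere, and put $\kappa_N=(1-\pi^2/(4N))^{1/2}$.

**Lemma 6.** There are probability measures $\nu_\theta$ on $\Theta^{-1}(\theta)$, $\theta\in S^{k-1}$, such that the following hold.

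1. For $y,y'\in\mathcal M$, we have $|y-y'|\ge\kappa_N\,\angle(\Theta(y),\Theta(y'))$.
2. The measures $\nu_\theta$ and $\nu_{\theta'}$ have a coupling with $|y-y'|\le\angle(\theta,\theta')$ almost surely.
3. We have $\sup_\theta C_P(\nu_\theta)\le B$ for some finite $B=B(k,N)$.

*Proof.* (1) We may assume $|y-y'|\le\pi$. Let $\alpha_j\in[0,\pi]$ be the largest rotation angle of $g_j^{-1}g_j'$. Changing one factor at a time gives $\angle(\Theta(y),\Theta(y'))\le\sum_j\alpha_j$.

Also $\|g_j-g_j'\|_{HS}^2\ge8\sin^2(\alpha_j/2)$, so
$$|y-y'|^2\ge4N\sum_j\sin^2(\alpha_j/2).$$
In particular $\cos(\alpha_j/2)\ge\kappa_N$. Thus $\alpha_j\le2\tan(\alpha_j/2)\le2\kappa_N^{-1}\sin(\alpha_j/2)$. Cauchy–Schwarz gives $\sum_j\alpha_j\le|y-y'|/\kappa_N$.

(2) Let $H_0=I$. Let $H_1,\dots,H_{N-1}$ be Haar distributed on $SO(k)$, and let $H_N$ be uniform on $\{H\in SO(k):He_1=\theta\}$, all independent. Define $\nu_\theta$ by taking $g_j=H_{j-1}^{-1}H_j$.

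Put $\alpha=\angle(\theta,\theta')$. Write $\theta'=e^{\alpha\Omega}\theta$, where $\Omega$ generates a planar rotation and $\|\Omega\|_{HS}=\sqrt2$. The matrices $H_j'=e^{j\alpha\Omega/N}H_j$ have the joint law that defines $\nu_{\theta'}$. Moreover
$$\|g_j'-g_j\|_{HS}=\|e^{\alpha\Omega/N}-I\|_{HS}\le\sqrt2\,\alpha/N .$$
Hence $|y-y'|\le\alpha$.

(3) Each $\nu_\theta$ is the image of Haar measure on $SO(k)^{N-1}\times SO(k-1)$ under a smooth map whose Lipschitz constant is bounded independently of $\theta$. This group is compact and connected, so it has a spectral gap. ∎

For $x\in\mathbb R^k\setminus\{0\}$, let $\sigma_x$ be the image of $\nu_{x/|x|}$ under multiplication by $\min(1,|x|)$. Let $\sigma_0$ be the point mass at $0$. Then $C_P(\sigma_x)\le B$. Put
$$\ell(x)=\begin{cases}1/|x|,&|x|>1,\\ M+1,&|x|\le1.\end{cases}$$
By Lemma 6(2), if $|x|\notin\{0,1\}$ and $x'\to x$, the measures $\sigma_x$ and $\sigma_{x'}$ can be coupled at distance at most $(\ell(x)+o(1))|x-x'|$.

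Let $G\sim\gamma_k$, and let $Y$ have conditional law $\sigma_G$. Fix $b>\int\ell^2d\gamma_k$. For small $s>0$, define
$$a=\sqrt{1-bs^2},\qquad\mu_s=\operatorname{Law}(aG,\,sY),\qquad E=\mathbb R^k\times\{0\}.$$
Then $\delta_E(\mu_s)=kbs^2$.

**Step 1: $C_P(\mu_s)\le1$ for small $s$.** For $f\in\mathcal A$, put
$$F(x)=\int f(ax,sy)\,d\sigma_x(y),\qquad q_i(x)^2=\int|\nabla_if(ax,sy)|^2d\sigma_x(y)\quad(i=1,2),$$
where $\nabla_1,\nabla_2$ are the gradients in the two blocks of variables. Decomposing the variance gives
$$\operatorname{Var}_{\mu_s}f\le\operatorname{Var}_{\gamma_k}F+Bs^2\int q_2^2\,d\gamma_k. \tag{6.1}$$

The couplings from Lemma 6(2) show that $F$ is Lipschitz, with $|\nabla F|\le aq_1+s\ell q_2$ almost everywhere. Put $\tau=s^2/(1-Bs^2)$. By Cauchy–Schwarz and the inequality $1/z\ge2-z$ for $z>0$,
$$q_1^2+(1-Bs^2)q_2^2\ge\frac{|\nabla F|^2}{a^2+\tau\ell^2}\ge(1+bs^2-\tau\ell^2)|\nabla F|^2. \tag{6.2}$$

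Let $v=\int\nabla F\,d\gamma_k$ and $J=\int|\nabla F-v|^2d\gamma_k$. Then $\int|\nabla F|^2d\gamma_k=|v|^2+J$, and
$$\int\ell^2|\nabla F|^2d\gamma_k\le(1+s)|v|^2\int\ell^2d\gamma_k+(1+s^{-1})(M+1)^2J .$$
For all small $s$, independently of $f$,
$$\tau(1+s)\int\ell^2d\gamma_k\le bs^2,\qquad\tau(1+s^{-1})(M+1)^2\le\tfrac12 .$$
The integral of the right side of (6.2) is therefore at least $|v|^2+J/2$. By (3.1) for $\gamma_k$, this is at least $\operatorname{Var}_{\gamma_k}F$. Combining with (6.1),
$$\operatorname{Var}_{\mu_s}f\le\int(q_1^2+q_2^2)\,d\gamma_k=\int|\nabla f|^2d\mu_s .$$

**Step 2: the distance to the product.** Write a $W_1$-optimal coupling of $\mu_s$ and $\mu_s^E$ as $\big((aG,sY),(G',sY')\big)$. Here $G'\sim\gamma_k$ is independent of $Y'$, and $Y'$ has the law of $Y$.

The inequality in Theorem C gives $W_1(\mu_s,\mu_s^E)=O(s)$. Hence $\mathbb E|G-G'|\to0$ as $s\to0$. The laws of the pairs $(G,Y)$ and $(G',Y')$ do not depend on $s$, so the joint laws are tight. Pass to a weak limit along a sequence realizing $\liminf W_1(\mu_s,\mu_s^E)/s$. In the limit $G=G'$, so $Y'$ is independent of $G$. Since $Y$ and $Y'$ are bounded, the limiting variables satisfy
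$$\liminf_{s\to0}\frac{W_1(\mu_s,\mu_s^E)}s\ge\mathbb E|Y-Y'| .$$

Put $p_k=\mathbb P(|G|\ge1)$. On the event $\{|G|\ge1\}$ we have $Y\in\mathcal M$ and $\Theta(Y)=G/|G|$. Also $\mathbb P(Y'\in\mathcal M)=p_k$. The direction $G/|G|$ is uniform and independent of $(|G|,Y')$, and its mean angle with any fixed direction is $\pi/2$. Lemma 6(1) gives
$$\mathbb E|Y-Y'|\ge\frac\pi2\,\kappa_N\,p_k^2 .$$

**Step 3: the limit.** Suppose that $W_1(\mu,\mu^E)\le C_*\sqrt{\delta_E(\mu)}$ whenever $C_P(\mu)\le1$. Letting $s\to0$ and then $b\downarrow\int\ell^2d\gamma_k$, we obtain
$$C_*\ge\frac\pi2\,\kappa_N\,p_k^2\Big(k\int\ell^2d\gamma_k\Big)^{-1/2}.$$
The quantity $1-p_k\le\gamma_1([-1,1])^k$ decays exponentially in $k$. For fixed $N$, therefore,
$$k\int\ell^2d\gamma_k\le\frac k{k-2}+k(M+1)^2(1-p_k)\longrightarrow1\qquad(k\to\infty).$$
Thus $C_*\ge\frac\pi2\kappa_N$. Letting $N\to\infty$ completes the proof of Theorem C. ∎

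The constant remains optimal among measures with smooth positive densities. Indeed, replace $Z\sim\mu_s$ by $\sqrt{1-r}\,Z+\sqrt r\,G''$, with $G''$ an independent standard Gaussian vector. This preserves $C_P\le1$, and both sides of the inequality converge as $r\to0$.
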